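\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathrm{A}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}

\title[Artin groups with infinite profinite genus]{Braid groups and spherical type Artin groups of large rank have infinite profinite genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the braid group on $n\geq 9$ strands has the same finite quotients as infinitely many pairwise non-isomorphic finitely generated residually finite groups. For these values of $n$, this answers a question of Nyberg-Brodda. The same holds for every irreducible spherical type Artin group of rank at least $9$. The groups we construct are subgroups whose inclusions induce isomorphisms of profinite completions. We also show that no irreducible pure Artin group of spherical type and of rank at least $4$ is profinitely rigid, the exceptional types included. The proof assembles fibre products attached to curves in a punctured sphere, and controls the group they generate with subsurface projections.
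\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finite Coxeter graph with labels $m_{s,t}$. The \textit{Artin group} $\A[\Gamma]$ is generated by the vertices of $\Gamma$, subject to the relations $sts\cdots=tst\cdots$, with $m_{s,t}$ letters on each side, for $m_{s,t}\neq\infty$. Adding the relations $s^2=1$ gives the \textit{Coxeter group} $\W[\Gamma]$, and the kernel of $\A[\Gamma]\to\W[\Gamma]$ is the \textit{pure Artin group}. Their \textit{rank} is the number of vertices of $\Gamma$. These groups are \textit{irreducible} if $\Gamma$ is connected, and \textit{of spherical type} if $\W[\Gamma]$ is finite. In rank at least $9$, the irreducible spherical types are $A_n$, $B_n$ and $D_n$. The group $\A[A_{n-1}]$ is the braid group $\B_n$. Spherical type Artin groups are linear \cite{CW,Dig}, so they and their subgroups are residually finite.

The \textit{genus} of a finitely generated residually finite group $G$ is the set of isomorphism classes of finitely generated residually finite groups which have the same finite quotients as $G$. By \cite{DFPR}, these are the groups whose profinite completion is isomorphic to $\widehat G$. The group $G$ is \textit{profinitely rigid} if its genus has one element. A finitely generated subgroup $H\leq G$ is a \textit{Grothendieck subgroup} if the inclusion induces an isomorphism $\widehat H\to\widehat G$, and $G$ is \textit{Grothendieck rigid} if it has no proper Grothendieck subgroup. The study of these subgroups goes back to Grothendieck \cite{Gro}. The first proper ones were found by Platonov and Tavgen' \cite{PT}, and the first finitely presented ones by Bridson and Grunewald \cite{BG}, in both cases inside direct products. See \cite{Bridson} for a survey.

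Gavazzi, Haladjian and Paris \cite{GHP} proved that an irreducible spherical type Artin group is determined by its finite quotients among spherical type Artin groups. Hughes, Ng, Ragosta, Scherich and Verberne \cite{HNRSV} independently distinguished the irreducible ones from each other. The absolute problem has a different answer. Nyberg-Brodda \cite{Nyb} showed that $\B_n$ is not profinitely rigid for $n\geq4$, by modifying the central extension $\B_n\to\B_n/Z(\B_n)$. This produces finitely many groups, all commensurable with $\B_n$. He asked whether the genus of $\B_n$ is infinite, and which Artin groups are profinitely rigid.

Write $d(H)$ for the least number of generators of a group $H$. Here is our main result.

\begin{thm}\label{main}
Let $A$ be the braid group $\B_n$ with $n\geq9$, or a spherical type Artin group with an irreducible component of rank at least $9$, or a finite index subgroup of one of these groups. Then $A$ contains Grothendieck subgroups $H$ with $d(H)$ arbitrarily large.
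\end{thm}

The next two statements follow at once.

\begin{corl}
For $n\geq9$, the genus of $\B_n$ is infinite.
\end{corl}

\begin{corl}
An irreducible spherical type Artin group of rank at least $9$ has infinite genus. It is neither profinitely rigid nor Grothendieck rigid.
\end{corl}

In smaller rank, we obtain a result for the pure groups by a much shorter argument. It applies to the types $E_6$, $E_7$, $E_8$, $F_4$ and $H_4$, and to pure braid groups on at least five strands.

\begin{thm}\label{pure}
Let $\Gamma$ be an irreducible Coxeter graph of spherical type and of rank at least $4$. Its pure Artin group contains a Grothendieck subgroup which is not finitely presentable. In particular, it is neither profinitely rigid nor Grothendieck rigid.
\end{thm}

\begin{rem}
We do not determine whether the genus of $\B_n$ is infinite for $4\leq n\leq8$, nor whether the genus of the full Artin groups of exceptional type is infinite. We do not claim that the subgroups in Theorem \ref{main} are finitely presented.
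\end{rem}

We now outline the proof of Theorem \ref{main}. We work in a central extension $G$ of the mapping class group of a sphere with $2k$ marked points. A curve with $k$ marked points on each side determines two commuting copies of $\B_k$. Following the idea of \cite{PT}, we form their fibre product over a group without finite quotients. The group $H$ is generated by finitely many of these fibre products. If there are enough of them, their overlaps force the finite quotients of $H$ to satisfy the relations of $G$.

The difficulty is to prevent $H$ from being all of $G$. We do so by showing that, for suitable choices, $H$ maps onto a free product with one factor for each curve. This step uses ideas from the theory of rotating and spinning families \cite{DGO,Dah,CMM,DHS,BDD}. The known applications of that theory to mapping class groups use a finite index subgroup preserving a colouring of the subsurfaces, or restrict the ways in which supports can be disjoint. Our rotation subgroups generate a profinitely dense subgroup and have many disjoint supports, so we prove directly the statement we need (Proposition \ref{rot}).

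Section \ref{prelim} contains preliminaries. In Section \ref{fibre}, we construct $H$ and determine its finite quotients. In Section \ref{proofs}, we deduce Theorems \ref{main} and \ref{pure}, assuming the geometric results which are proved in Section \ref{geometry}.

\section{Preliminaries on profinite completions and braid groups}\label{prelim}

\subsection{Grothendieck subgroups}

We call a subgroup of a group $G$ \textit{dense} if it maps onto every finite quotient of $G$. Two homomorphisms from $G$ to a finite group $F$ which agree on a dense subgroup are equal, as one sees by considering the resulting map $G\to F\times F$.

\begin{lem}\label{transfer}
Let $H$ be a Grothendieck subgroup of a finitely generated group $G$.
\begin{enumerate}
\item[(i)] If $G_1\leq G$ has finite index, then $H\cap G_1$ is a Grothendieck subgroup of $G_1$, and $d(H\cap G_1)\geq d(H)-[G:G_1]$.
\item[(ii)] Let $1\to K\to G_1\to G\to1$ be exact, with $K$ finitely generated. Assume that $G_1=K\times G$, or that $K$ is free and non-abelian, or that $G$ is a direct product of two free groups. Then the preimage $H_1$ of $H$ is a Grothendieck subgroup of $G_1$, and $d(H_1)\geq d(H)$.
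\end{enumerate}
\end{lem}

\begin{proof}
The inequalities are clear. In (i), the completions of $H\cap G_1$ and of $G_1$ are the same open subgroup of $\widehat H=\widehat G$.

In (ii), we first check that $\widehat K\to\widehat{G_1}$ is injective. This is obvious in the first case. In the second case, the conjugation action of $G_1$ extends to a homomorphism $\widehat{G_1}\to\mathrm{Aut}(\widehat K)$, and the composite $\widehat K\to\mathrm{Aut}(\widehat K)$ is injective because $\widehat K$ has trivial centre. In the third case, injectivity follows from the goodness of $G$ \cite[I.2.6]{Ser}. Consequently, $\widehat K\to\widehat{H_1}$ is injective too. Thus $\widehat{H_1}$ and $\widehat{G_1}$ are both extensions of $\widehat H=\widehat G$ by $\widehat K$, and the five lemma applies.
\end{proof}

The next result is only needed for Theorem \ref{pure}.

\begin{thm}[Platonov--Tavgen' \cite{PT}, Grunewald \cite{Gru}]\label{PTthm}
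Let $F$ be a finitely generated free group and let $q:F\to Q$ be an epimorphism. Assume that $Q$ is infinite and finitely presented, has no non-trivial finite quotient, and satisfies $H_2(Q,\Z)=0$. Then $\{(x,y)\mid q(x)=q(y)\}$ is a Grothendieck subgroup of $F\times F$, and it is not finitely presentable.
\end{thm}

For the first assertion in this form, see also \cite[Section 5]{BG}.

\subsection{The group $G$}\label{groupG}

From now on, we fix $k\geq5$ and $m=2k$. Let $S$ be a sphere with $m$ marked points $p_1,\dots,p_m$, placed in this order on the equator. Sending $\sigma_i$ to the half twist about the equatorial arc $[p_i,p_{i+1}]$ defines an epimorphism $\B_m\to\Mod(S)$. Its kernel is normally generated by the full twist $\Delta^2$ and by
\[
\rho=\sigma_1\cdots\sigma_{m-2}\,\sigma_{m-1}^2\,\sigma_{m-2}\cdots\sigma_1 .
\]
Moreover, $\Delta^4$ lies in the normal closure of $\rho$ (see \cite[Section 9.1]{FM}).

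Let $G$ be the quotient of $\B_m$ by the relations $[\rho,\sigma_i]=1$, $1\leq i<m$. It is finitely presented, and the exponent sum $e:G\to\Z$ is its abelianization. The kernel $C=\langle\rho,\Delta^2\rangle$ of $G\to\Mod(S)$ is central and virtually infinite cyclic.

\begin{lem}\label{Gbraid}
The group $\B_{m-1}$ embeds in $G$ with finite index, and the kernel of $\B_m\to G$ is a finitely generated non-abelian free group.
\end{lem}

\begin{proof}
The image of $\B_{m-1}\to\Mod(S)$ is the stabilizer of $p_m$, and its kernel is the centre of $\B_{m-1}$. As $e$ is injective on this centre, the centre maps injectively to a finite index subgroup of $C$. This gives the first assertion.

Let $K$ be the kernel of $\B_m\to\Mod(S)$. By the Birman exact sequence, $K/\langle\Delta^2\rangle$ is free of rank $m-1$. The kernel of $\B_m\to G$ lies in $K\cap\ker e$, so it embeds in this free group. Its index there is $|C/\langle\Delta^2\rangle|$, which is finite.
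\end{proof}

For $2\leq j\leq m-2$, a \textit{$j$-disc} is an isotopy class of discs in $S$ containing $j$ marked points. The group $G$ acts transitively on the $j$-discs. The subgroup $\B_j=\langle\sigma_1,\dots,\sigma_{j-1}\rangle$ of $G$ maps isomorphically onto the mapping class group of the standard disc $O_j$ around $p_1,\dots,p_j$. The stabilizer of $O_j$ in $G$ is generated by $\B_j$, by $\sigma_{j+1},\dots,\sigma_{m-1}$ and by $C$, so it acts on $\B_j$ by inner automorphisms.

Therefore, for a $j$-disc $Z=gO_j$, the subgroup $K_Z=g\B_jg^{-1}$ is well defined, and so is its identification with $\B_j$ up to an inner automorphism. By change of coordinates, we have the following properties.
\begin{itemize}
\item If $Y\subset Z$, then $K_Y\leq K_Z$.
\item The group $K_Z$ acts transitively on the $3$-discs contained in $Z$.
\item If $Y$ and $Z$ are disjoint, then $K_Y$ and $K_Z$ commute.
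\end{itemize}

Let $g\mapsto\bar g$ be the involution of $\B_3$ given by $\bar\sigma_1=\sigma_2^{-1}$ and $\bar\sigma_2=\sigma_1^{-1}$. It is induced by a reflection of the disc. An orientation-reversing homeomorphism $\eta:Z\to Z'$ between $j$-discs induces an isomorphism $K_Z\to K_{Z'}$, which we also write $\eta$. For a $3$-disc $Y\subset Z$, its restriction $K_Y\to K_{\eta(Y)}$ is $g\mapsto\bar g$, up to an inner automorphism.

\section{Fibre products and their finite quotients}\label{fibre}

In this section, we construct Grothendieck subgroups of $G$. Whether they are proper is a separate matter, which is settled by Theorem \ref{free}.

\begin{defn}\label{admissible}
A normal subgroup $R$ of $\B_3$ is \textit{admissible} if the following hold.
\begin{enumerate}
\item[(i)] The group $\B_3/R$ is finitely presented and has no non-trivial finite quotient.
\item[(ii)] We have $\bar R=R$.
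\item[(iii)] There is $r_0\in R$ with $e(r_0)=1$ such that $r_0$ and $\bar r_0$ generate $R/[R,\B_3]$.
\end{enumerate}
\end{defn}

Let $R$ be admissible. For a $3$-disc $Y$, let $R_Y$ be the corresponding normal subgroup of $K_Y$. It is dense in $K_Y$, and $gR_Yg^{-1}=R_{gY}$ for $g\in G$. For a $k$-disc $Z$, let $N_Z$ be the subgroup generated by the $R_Y$ with $Y\subset Z$. It is the normal closure in $K_Z$ of any one of them.

A \textit{halving curve} is a curve $c$ whose two sides $Z$ and $Z'$ are $k$-discs. An \textit{identification} for $c$ is an orientation-reversing homeomorphism $\eta:Z\to Z'$ preserving the marked points. By Definition \ref{admissible}(ii), we have $\eta(N_Z)=N_{Z'}$. Given $\eta$, we define a homomorphism $\delta_c:K_Z\to G$ and a subgroup $P_c\leq G$ by
\[
\delta_c(g)=g\,\eta(g),\qquad P_c=\delta_c(K_Z)\,N_Z\,N_{Z'} .
\]

\begin{lem}\label{Pc}
\begin{enumerate}
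\item[(i)] For each side $X$ of $c$, the conjugation actions of $P_c$ and of $K_X$ on $N_X$ have the same image in $\mathrm{Aut}(N_X)$.
\item[(ii)] The group $P_c$ is finitely generated.
\item[(iii)] The group $P_c/N_ZN_{Z'}$ has no non-trivial finite quotient. In particular, it is perfect.
\end{enumerate}
\end{lem}

\begin{proof}
Point (i) holds because $K_Z$ and $K_{Z'}$ commute. Each $N_X$ is the normal closure in $K_X$ of a finite set, and these two finite sets generate $P_c$ together with $\delta_c(K_Z)$. This gives (ii). The group in (iii) is a quotient of $K_Z/N_Z$, which is generated by quotients of $\B_3/R$.
\end{proof}

The following theorem is proved in Section \ref{geometry}.

\begin{thm}\label{free}
Let $\cH$ be a finite set of halving curves. There exist an identification for each $c\in\cH$ and an admissible subgroup $R$ such that the group $\langle P_c\mid c\in\cH\rangle$ maps onto a free product of $|\cH|$ non-trivial groups.
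\end{thm}

We now choose $\cH$. For $i\in\Z/m$, let $Y_i$ be the $3$-disc around the equatorial arc through $p_i,p_{i+1},p_{i+2}$, and let $Z_i$ be the $k$-disc around the equatorial arc through $p_i,\dots,p_{i+k-1}$. Set $\cT=\{Y_i\mid i\in\Z/m\}$. The two sides of $\partial Z_i$ are $Z_i$ and $Z_{i+k}$, and $K_{Z_i}$ is generated by the $K_Y$ with $Y\in\cT$ and $Y\subset Z_i$. As $k\geq5$,
\begin{equation}\label{local}
\text{any two discs of $\cT$ are disjoint or lie in a common $Z_i$.}
\end{equation}

Let $U$ be an alphabet with two letters for each $Y\in\cT$, which represent the two standard generators of $K_Y$. Write $Y_u$ for the disc of a letter $u$. The free group $F(U)$ maps onto $G$, and we use the same notation for a word and for its image. Let $\ell$ be large enough for the kernel of $F(U)\to G$ to be normally generated by words of length at most $\ell$. Let $F(U)_\ell$ be the set of words of length at most $\ell$, and put
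\[
\cH=\{w\,\partial Z_i\mid w\in F(U)_\ell,\ i\in\Z/m\}.
\]
For the rest of the section, we fix any admissible $R$ and any identifications, and we set $H=\langle P_c\mid c\in\cH\rangle$. This group is finitely generated. By a \textit{side} we mean a side of a curve of $\cH$.

\begin{prop}\label{groth}
The group $H$ has a subgroup of index at most $2$ which is a Grothendieck subgroup of $G$.
\end{prop}

The proof takes four lemmas, which rest on the following observation. Let $\varphi:H\to F$ be a homomorphism to a finite group, and let $X$ be a side. By Lemma \ref{Pc}(i), the subgroup $N_X\cap\ker\varphi$ is normal in $K_X$. Hence $K_X$ acts on the finite group $\varphi(N_X)$ by
\[
g\cdot\varphi(n)=\varphi(gng^{-1}).
\]
An element $n\in N_X$ acts as conjugation by $\varphi(n)$. If $Y\subset X$ is a $3$-disc, then, by density, each element of $K_Y$ acts in the same way as some element of $R_Y$.

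\begin{lem}\label{dense}
The subgroup $H_0=\langle R_{wY}\mid w\in F(U)_\ell,\ Y\in\cT\rangle$ is dense in $H$, and $H$ is dense in $G$.
\end{lem}

\begin{proof}
Let $\varphi:H\to F$ be as above and let $X=wZ_i$ be a side. The group $K_X$ is generated by the $K_{wY}$ with $Y\in\cT$ and $Y\subset Z_i$. Each element of these subgroups acts on $\varphi(N_X)$ as conjugation by an element of $\varphi(H_0)$. So $\varphi(H_0)\cap\varphi(N_X)$ is invariant under $K_X$. It contains $\varphi(R_{wY_i})$, hence it is all of $\varphi(N_X)$. By Lemma \ref{Pc}(iii), it follows that $\varphi(P_c)\leq\varphi(H_0)$ for every $c\in\cH$.

The second assertion holds because the $K_Y$ with $Y\in\cT$ generate $G$, and $R_Y$ is dense in $K_Y$.
\end{proof}

\begin{lem}\label{modcentre}
Let $\varphi:H\to F$ be an epimorphism onto a finite group. The induced map $\tilde\varphi:H\to F/Z(F)$ extends to a homomorphism $\tilde\psi:G\to F/Z(F)$.
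\end{lem}

\begin{proof}
Let $u\in U$. For each $w\in F(U)_\ell$ and each $Z_i\supset Y_u$, the group $K_{Y_u}$ acts on $\varphi(N_{wZ_i})$ through $g\mapsto wgw^{-1}$. There are finitely many of these actions. By density, we can choose $r_u\in R_{Y_u}$ which acts like $u$ in all of them. Define $\psi:F(U)\to F$ by $\psi(u)=\varphi(r_u)$. We claim that
\begin{equation}\label{transport}
\varphi(wrw^{-1})=\psi(w)\,\varphi(r)\,\psi(w)^{-1}
\qquad(w\in F(U)_\ell,\ Y\in\cT,\ r\in R_Y).
\end{equation}
We argue by induction on the length of $w$. Write $w=vu^{\varepsilon}$, with $v$ shorter than $w$ and $\varepsilon=\pm1$. Then
\[
\varphi(wrw^{-1})=\varphi(vr_uv^{-1})^{\varepsilon}\,\varphi(vrv^{-1})\,\varphi(vr_uv^{-1})^{-\varepsilon}.
\]
Indeed, if $Y$ and $Y_u$ are disjoint, this holds because $u$ and $r_u$ both commute with $r$. Otherwise, $Y$ and $Y_u$ lie in some $Z_i$ by \eqref{local}, and it holds by the choice of $r_u$. Applying the induction hypothesis to the three factors proves \eqref{transport}.

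By \eqref{transport} and Lemma \ref{dense}, the subgroups $\varphi(R_Y)$ with $Y\in\cT$ generate $F$. If $w\in F(U)_\ell$ is trivial in $G$, then \eqref{transport} shows that $\psi(w)$ centralizes these subgroups, so $\psi(w)\in Z(F)$. By the choice of $\ell$, the map $\psi$ induces a homomorphism $\tilde\psi:G\to F/Z(F)$.

It remains to compare $\tilde\psi$ with $\tilde\varphi$. Let $Y\in\cT$ and $r\in R_Y$, and represent $r$ by a word $\omega$ in the two letters of $Y$. Let $Y'\in\cT$. If $Y'$ is disjoint from $Y$, then $\psi(\omega)$ and $\varphi(r)$ lie in $\varphi(R_Y)$, so they centralize $\varphi(R_{Y'})$. Otherwise, $Y$ and $Y'$ lie in some $Z_i$. Each letter $u$ of $Y$ acts on $\varphi(N_{Z_i})$ as conjugation by $\psi(u)$. Hence $r$ acts as conjugation by $\psi(\omega)$, and it also acts as conjugation by $\varphi(r)$.

In both cases, $\psi(\omega)^{-1}\varphi(r)$ centralizes $\varphi(R_{Y'})$. This element is therefore central in $F$, that is, $\tilde\psi(r)=\tilde\varphi(r)$. By \eqref{transport}, the maps $\tilde\psi$ and $\tilde\varphi$ agree on $H_0$. By Lemma \ref{dense}, they agree on $H$.
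\end{proof}

\begin{lem}\label{lift}
The map $\tilde\psi$ of Lemma \ref{modcentre} lifts to a homomorphism $\Psi:G\to F$.
\end{lem}

\begin{proof}
Choose lifts $s_i\in F$ of the $\tilde\psi(\sigma_i)$. Multiplying $s_2,s_3,\dots$ in turn by central elements, we can ensure that $s_is_{i+1}s_i=s_{i+1}s_is_{i+1}$ for all $i$.

If $|i-j|\geq2$, there are disjoint discs $Y,Y'\in\cT$ with $\sigma_i\in K_Y$ and $\sigma_j\in K_{Y'}$. By density, $\tilde\psi(K_Y)=\tilde\psi(R_Y)=\tilde\varphi(R_Y)$. So $s_i\in\varphi(R_Y)Z(F)$, and likewise $s_j\in\varphi(R_{Y'})Z(F)$. Hence $s_i$ and $s_j$ commute, and we obtain a homomorphism $\Psi:\B_m\to F$.

As $\rho$ is central in $G$, the map $g\mapsto[\Psi(\rho),\Psi(g)]$ is a homomorphism $\B_m\to Z(F)$. It kills $\sigma_2$, which commutes with $\rho$ in $\B_m$. Since the $\sigma_i$ are conjugate, this homomorphism is trivial. Thus $\Psi$ factors through $G$.
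\end{proof}

\begin{lem}\label{abel}
We have $H^\ab=\langle t\rangle\oplus T$, where $e(t)=1$ and $|T|\leq2$.
\end{lem}

\begin{proof}
Let $Y$ be a $3$-disc contained in a side $X$. By Lemma \ref{Pc}(i), the map $R\cong R_Y\to H^\ab$ induces a well-defined homomorphism $\chi_Y:R/[R,\B_3]\to H^\ab$, which is the same for all $Y\subset X$. The discs $wY_i$ and $wY_{i+1}$ lie in a common side, and $wu^{\pm1}Y_u=wY_u$ for $u\in U$. It follows that all the $\chi_Y$ are equal to a single homomorphism $\chi$. By Lemma \ref{Pc}(iii), it is surjective. So $H^\ab$ is generated by $t=\chi(r_0)$ and $\chi(\bar r_0)$.

Let $c\in\cH$ have sides $Z$ and $Z'$. Since $K_Z$ is a braid group, the map $K_Z\to H^\ab$ induced by $\delta_c$ has the form $g\mapsto e(g)x$ for some $x\in H^\ab$. Evaluating it on $r_0$ and $\bar r_0$, viewed in $R_Y$ for some $Y\subset Z$, gives
\[
x=\chi(r_0)+\chi(\bar r_0)=-x .
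\]
Hence $H^\ab$ is generated by $t$ and $x$, with $e(t)=1$ and $2x=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{groth}]
Let $H'\leq H$ be the preimage of $\langle t\rangle$. Let $\varphi:H\to F$ be an epimorphism onto a finite group. By Lemmas \ref{modcentre} and \ref{lift}, we have $\varphi(h)=\Psi(h)\zeta(h)$ for some homomorphism $\zeta:H\to Z(F)$. Therefore, the restriction of $\varphi$ to $H'$ extends to the homomorphism $g\mapsto\Psi(g)\zeta(t)^{e(g)}$ on $G$. Every finite index subgroup of $H'$ contains the kernel of such a $\varphi$. Hence $\widehat{H'}\to\widehat G$ is injective.

By Lemma \ref{dense}, the image of $H'$ in a finite quotient of $G$ has index at most $2$. The only subgroup of index $2$ in $G$ is $e^{-1}(2\Z)$, and it does not contain $H'$. Hence $\widehat{H'}\to\widehat G$ is surjective.
\end{proof}

\section{Grothendieck subgroups of spherical type Artin groups}\label{proofs}

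We now deduce the two theorems of the introduction. We use Theorem \ref{free} and Lemma \ref{Rexists}, both of which are proved in the next section.

\begin{proof}[Proof of Theorem \ref{main}]
Say that a group is \textit{flexible} if it has Grothendieck subgroups $H$ with $d(H)$ arbitrarily large. We first show that $G$ is flexible. The cardinality of the set $\cH$ of Section \ref{fibre} tends to infinity with $\ell$. Choose $R$ and the identifications by Theorem \ref{free}. Grushko's theorem gives $d(H)\geq|\cH|$. So the Grothendieck subgroup $H'$ given by Proposition \ref{groth} satisfies $d(H')\geq|\cH|-1$.

By Lemmas \ref{Gbraid} and \ref{transfer}, the groups $\B_{m-1}$ and $\B_m$ are flexible. As $m\geq10$ is an arbitrary even integer, $\B_n$ is flexible for every $n\geq9$.

By \cite{CP}, we have $\A[B_n]\cong F_n\rtimes\B_n$ and $\A[D_n]\cong F_{n-1}\rtimes\B_n$, where $F_j$ is free of rank $j$. Lemma \ref{transfer}(ii) shows that these groups are flexible for $n\geq9$. This covers all irreducible spherical types of rank at least $9$. Reducible groups and finite index subgroups are also covered by Lemma \ref{transfer}.
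\end{proof}

\begin{proof}[Proof of Theorem \ref{pure}]
The pure Artin group is the fundamental group of the complement $M$ of the complexified reflection hyperplanes \cite{Brieskorn}. The root system contains a subsystem of type $A_4$ or $D_4$. Hence it contains two subsystems of type $A_2$ which span planes $E$ and $E'$ with $E\cap E'=0$. In $A_4$, take the bases $\{\alpha_1,\alpha_2\}$ and $\{\alpha_3,\alpha_4\}$. In $D_4$ with central root $\alpha_2$, take $\{\alpha_1,\alpha_2\}$ and $\{\alpha_3,\alpha_2+\alpha_4\}$. As all labels of $\Gamma$ are at most $5$, each of these planes contains exactly three pairs of roots.

View roots as linear forms. For $x\in M$, the forms in $E\otimes\mathbb C$ which vanish at $x$ make up a line containing no root, and the same is true in $E'\otimes\mathbb C$. This defines a morphism $f:M\to X\times X'$, where $X$ and $X'$ are projective lines with three points removed. It is a submersion. Its fibre over a pair of lines $(\lambda,\lambda')$ is the intersection of $M$ with a linear subspace. This fibre is non-empty and connected, unless some root lies in $\lambda\oplus\lambda'$. Such a root has two non-zero components, so it determines $(\lambda,\lambda')$. Hence only finitely many fibres are empty.

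We apply the following result of Nori \cite[Lemma 1.5]{Nor}. Suppose that a morphism of smooth connected complex varieties has connected general fibre, and that, outside a subset of codimension $2$ of the base, every fibre contains a point where the morphism is smooth. Then the induced map of fundamental groups is surjective, and its kernel is the image of the fundamental group of a general fibre. Thus $\pi_1(M)$ maps onto $F_2\times F_2$ with finitely generated kernel.

By Lemma \ref{Rexists}, there is an admissible subgroup $R\neq\B_3$. The group $\B_3/R$ is infinite and perfect. Let $Q$ be its universal central extension. It is finitely presented and $H_2(Q,\Z)=0$. Since $Q$ is perfect, it has no non-trivial finite quotient, and it is generated by any lifts of two generators of $\B_3/R$. Theorem \ref{PTthm} now gives a Grothendieck subgroup of $F_2\times F_2$ which is not finitely presentable. By Lemma \ref{transfer}(ii), its preimage is a Grothendieck subgroup of $\pi_1(M)$. This preimage is not finitely presentable, because its quotient by a finitely generated normal subgroup is not.
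\end{proof}

\section{Quotients onto free products}\label{geometry}

This section is devoted to Theorem \ref{free}. It suffices to prove the statement for the image of $\langle P_c\mid c\in\cH\rangle$ in $\Mod(S)$. Accordingly, \textit{throughout the section, $K_Z$, $R_Y$, $N_Z$, $\delta_c$ and $P_c$ are taken in $\Mod(S)$}. We write $N$ for the normal subgroup of $\Mod(S)$ generated by all the $R_Y$. Note that $\delta_c$ now kills the Dehn twist $T_c$, since $\eta(T_c)=T_c^{-1}$.

\subsection{Subsurface projections}

We only consider $3$-discs and $k$-discs. Two discs \textit{overlap} if their boundaries intersect essentially. Counting marked points gives the following facts.
\begin{itemize}
\item Two distinct $3$-discs are disjoint or overlap.
\item The sides of two distinct halving curves overlap.
\item A $3$-disc lies in a side of a given halving curve, or overlaps both sides.
\end{itemize}

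Let $\cC(Y)$ be the curve graph of a disc $Y$. For a $3$-disc, it is the Farey graph. Fix a finite collection $\mu$ of curves which fills $S$, and call its translates under $\Mod(S)$ \textit{markings}. A curve \textit{cuts} $Y$ if it cannot be isotoped off $Y$. If $x$ is a marking or a curve cutting $Y$, it has a non-empty subsurface projection $\pi_Y(x)\subset\cC(Y)$ \cite{MM2}. The quantity
\[
d_Y(x,y)=\mathrm{diam}\big(\pi_Y(x)\cup\pi_Y(y)\big)
\]
satisfies the triangle inequality. There is a constant $\theta\geq1$ with the following properties.

\begin{enumerate}
\item[(P1)] The number $d_Y(x,y)$ is bounded, independently of $Y$, in terms of the intersection numbers between the curves of $x\cup y$. It is at most $\theta$ if $x=y$ is a marking, or if $x$ and $y$ are disjoint curves.
\item[(P2)] Projections are equivariant. If $X$ and $Y$ are disjoint, then $\pi_Y(gx)=\pi_Y(x)$ for $g\in K_X$.
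\item[(P3)] If $X$ and $Y$ overlap and $x$ is a marking, then $d_X(\partial Y,x)\leq\theta$ or $d_Y(\partial X,x)\leq\theta$.
\item[(P4)] If $X$ and $Y$ overlap and $d_Y(\partial X,\mu)>\theta$, then $i(\partial Y,\mu)<i(\partial X,\mu)$.
\end{enumerate}

Properties (P1) and (P2) are standard \cite{MM2}, and (P3) is Behrstock's inequality \cite{Beh}. For (P4), take geodesic representatives. Then $\mu\cap Y$ contains $i(\partial Y,\mu)/2>0$ arcs. If $\theta$ is large enough, an arc of $\partial X\cap Y$ crosses each of them at least three times. Hence $i(\partial X,\mu)\geq\frac32\,i(\partial Y,\mu)$.

\subsection{Admissible subgroups with large displacement}

We say that $R\lhd\B_3$ is \textit{$L$-large} if every non-trivial element of $R$ moves every vertex of the Farey graph by at least $L$.

\begin{lem}\label{Rexists}
For every $L\geq1$, there exists an $L$-large admissible subgroup.
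\end{lem}

\begin{proof}
Write $\B_3=\langle a,b\mid a^2=b^3\rangle$, where $a=\sigma_1\sigma_2\sigma_1$ and $b=\sigma_1\sigma_2$, and set $z=a^2$. We have $\bar a=a^{-1}$ and $\bar b=b^{-1}$. Let $J=\langle u_1,\dots,u_4\rangle$ be Higman's group \cite{Hig}. It is infinite, torsion-free and finitely presented, and it has no non-trivial finite quotient. Consider the amalgam
\[
\Phi=\langle a\rangle *_{\langle z\rangle}\langle b\rangle *_{\langle z\rangle}\big(J\times\langle z\rangle\big),
\]
so that $\Phi/\langle z\rangle=\Z/2*\Z/3*J$. Extend the involution $g\mapsto\bar g$ to $\Phi$ by the identity on $J$.

Take an integer $q\geq8L+20$, and consider the five words
\[
u_i\prod_{j=1}^{q}(ab)^{n_{i,j}}(ab^{-1})^{n'_{i,j}}\quad(1\leq i\leq4),
\qquad\qquad
ab^{-1}\prod_{j=1}^{q}v_j\,b\,v'_j\,b^{-1}.
\]
Here the $8q$ exponents are the integers from $8q+1$ to $16q$. The $v_j,v'_j\in J$ are chosen so that they, the $u_i$, and the inverses of all these elements are pairwise distinct. Let $Q$ be the quotient of $\Phi$ by these words and their images under the involution.

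We check that the symmetrized set of relators satisfies the condition $C'(1/6)$ over the amalgam $\Phi$. Apart from its two end letters, a piece is a word which occurs, modulo $z$, in two different places of the cyclic relators and their inverses. Call the powers $(ab^{\pm1})^n$ in the first four words, and their images under inversion and the involution, \textit{runs}. Two consecutive complete runs determine a place. So does a letter of $J$ together with the nearest letter $b^{\pm1}$ on either side. Hence a piece of one of the first four words has length at most $100q$, whereas these words have length at least $32q^2$. A piece of the last word has length at most $8$, whereas this word has length $4q+2$. The condition follows.

The group $Q$ is finitely presented, and it is generated by $a$ and $b$ because of the first four relators. A finite quotient of $Q$ kills $J$. By the last relator, it then satisfies $a=b$, so it is trivial. Therefore, $R_0=\ker(\B_3\to Q)$ satisfies (i) and (ii) of Definition \ref{admissible}.

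We now show that $R_0$ is $L$-large. For $g\in\B_3$, let $s(g)$ be the number of sign changes in the sequence of exponents $\pm1$ of $b$ in the reduced form of $g$ in $\Z/2*\Z/3$. By \cite[Theorem V.11.2]{LS}, a non-trivial element $g\in R_0$ has a reduced form containing more than half of a relator. As $g$ involves no letter of $J$, this relator comes from one of the first four words. Runs have length at most $32q$, so $s(g)\geq q/2-2>4L$.

On the other hand, suppose that $g\in\B_3$ moves some vertex of the Farey graph by at most $L$. After conjugation, we may assume that this vertex has stabilizer $\langle\sigma_1,z\rangle$. Then $g=g_0ag_1\cdots ag_l$, with $l\leq L$ and $g_j\in\langle\sigma_1,z\rangle$. Since $\sigma_1=b^{-1}a$, the function $s$ vanishes on each factor. Moreover, $s(hh')\leq s(h)+s(h')+2$ for all $h,h'$. Thus $s(g)\leq4L$, and $R_0$ is $L$-large.

Finally, as $Q$ is perfect, there is $r_0\in R_0$ with $e(r_0)=1$. Set
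\[
R=\langle r_0,\bar r_0\rangle\,[R_0,\B_3].
\]
This subgroup is normal and $L$-large, and $\bar R=R$. The group $\B_3/R$ is a perfect central extension of $Q$ with finitely generated kernel. So it is finitely presented and has no non-trivial finite quotient. For $r\in R_0$, the map $g\mapsto[r,g]$ induces a homomorphism from the perfect group $\B_3/R$ to the abelian group $R/[R,\B_3]$. It is therefore trivial. Hence $[R_0,\B_3]=[R,\B_3]$, which gives Definition \ref{admissible}(iii).
\end{proof}

\subsection{The subgroup generated by the $R_Y$}

In this subsection, $R$ is admissible and $L$-large, with $L\geq30\theta$. Let $\cY$ be either the set of all $3$-discs, or the set of $3$-discs contained in a given $k$-disc $Z$. Put $N_\cY=\langle R_Y\mid Y\in\cY\rangle$, so that $N_\cY$ is $N$ or $N_Z$. We prove the following statement.

\begin{prop}\label{rot}
Let $E$ be a subset of $\Mod(S)$. Assume that $R_Yg\subset E$ whenever $g\in E$, $Y\in\cY$ and $d_Y(\mu,g\mu)\geq L/2$. If $E$ meets $N_\cY$, then $1\in E$.
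\end{prop}

We exhaust $N_\cY$ in the manner of the windmills of \cite{DGO,Dah,CMM}. At each stage we use a ping-pong argument like those of \cite{CLM,Kob}. The idea of shortening an element by a rotation comes from \cite{DHS}.

We define inductively subsets $\cW_j\subset\cY$, each invariant under the group $N_j=\langle R_Y\mid Y\in\cW_j\rangle$. Start with $\cW_0=\emptyset$ and $N_0=1$. Let $\cA_j$ be the set of discs $X\in\cY\setminus\cW_j$ with the following property:
\begin{quote}
for each $Y\in\cY\setminus\cW_j$ which overlaps $X$, there is $x\in N_j\mu$ such that $d_Y(\partial X,x)\leq\theta$.
\end{quote}
This set is $N_j$-invariant, so $N_j$ normalizes $\Lambda_j=\langle R_X\mid X\in\cA_j\rangle$. We put $\cW_{j+1}=\Lambda_j(\cW_j\cup\cA_j)$, so that $N_{j+1}=\Lambda_jN_j$.

\begin{lem}\label{exhaust}
The union of the $\cW_j$ is $\cY$.
\end{lem}

\begin{proof}
Otherwise, choose $X\in\cY$ outside the union with $i(\partial X,\mu)$ minimal. Only finitely many $Y\in\cY$ satisfy $i(\partial Y,\mu)<i(\partial X,\mu)$, and they all lie in some $\cW_j$. By (P4), we have $X\in\cA_j\subset\cW_{j+1}$, a contradiction.
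\end{proof}

An \textit{expression} of $\lambda\in\Lambda_j$ is a product $\lambda=r_1\cdots r_l$ with $X_i\in\cA_j$ and $1\neq r_i\in R_{X_i}$. It is \textit{shortest} if $l$ is minimal. We write $\lambda_i=r_1\cdots r_i$ and $V_i=\lambda_{i-1}X_i=\lambda_iX_i$.

\begin{lem}\label{windmill}
The following hold for every $j$.
\begin{enumerate}
\item[$(a_j)$] If $Y\in\cY\setminus\cW_j$, then $\pi_Y(N_j\mu)$ has diameter at most $10\theta$.
\item[$(b_j)$] If $\lambda=r_1\cdots r_l$ is a shortest expression in $\Lambda_j$, then $d_{V_i}(x,\lambda x')\geq L-14\theta$ for all $1\leq i\leq l$ and all $x,x'\in N_j\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
Statement $(a_0)$ follows from (P1). We assume $(a_j)$ and prove $(b_j)$ and $(a_{j+1})$. Write $B=N_j\mu$. For $Y\in\cY\setminus\cW_j$, let $\Pi_Y\subset\cC(Y)$ be the union of $\pi_Y(B)$ and of the sets $\pi_Y(\partial X)$, for all $X\in\cA_j$ which overlap $Y$. By the definition of $\cA_j$,
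\[
\mathrm{diam}\,\Pi_Y\leq\mathrm{diam}\,\pi_Y(B)+2\theta\leq12\theta .
\]
There is a better bound when $Y\notin\cA_j$. In that case, some $X$ overlapping $Y$ satisfies $d_X(\partial Y,x)>\theta$ for all $x\in B$. By (P3), we have $d_Y(\partial X,x)\leq\theta$ for all $x\in B$. Hence
\begin{equation}\label{reset}
\mathrm{diam}\,\Pi_Y\leq4\theta\qquad\text{for }Y\in\cY\setminus(\cW_j\cup\cA_j).
\end{equation}

\underline{Proof of $(b_j)$:} For $Y\in\cA_j$, let $\Pi_Y^+$ be the $\theta$-neighbourhood of $\Pi_Y$. It has diameter at most $14\theta$. So it lies at distance at least $L-14\theta$ from each of its translates by a non-trivial element of $R_Y$.

Say that $Y\in\cA_j$ is \textit{initial} in an expression if $Y=X_i$ for some $i$ such that $X_1,\dots,X_{i-1}$ are disjoint from $Y$. In a shortest expression, $X_i$ is initial neither in $r_{i+1}\cdots r_l$ nor in $r_{i-1}^{-1}\cdots r_1^{-1}$, since otherwise two factors could be merged.

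We claim that, if $Y\in\cA_j$ is not initial in a shortest expression of $\lambda$, then $\pi_Y(\lambda B)\subset\Pi_Y^+$. We use induction on $l$, the case $l=0$ being clear. If $X_1$ is disjoint from $Y$, then we may delete $r_1$ by (P2). Otherwise, $X_1$ overlaps $Y$. By induction, $\pi_{X_1}(\lambda B)\subset r_1\Pi_{X_1}^+$, while $\pi_{X_1}(\partial Y)\subset\Pi_{X_1}$. Therefore $d_{X_1}(\partial Y,\lambda x)>\theta$ for all $x\in B$. Now (P3) gives $d_Y(\partial X_1,\lambda x)\leq\theta$, which proves the claim.

Applying the claim to $X_i$ and to the two subexpressions above, we obtain
\[
\pi_{V_i}(B)\subset\lambda_{i-1}\Pi^+_{X_i},\qquad
\pi_{V_i}(\lambda B)\subset\lambda_{i-1}r_i\,\Pi^+_{X_i}.
\]
This proves $(b_j)$.

\underline{Proof of $(a_{j+1})$:} The set $\cY\setminus\cW_{j+1}$ is $\Lambda_j$-invariant, and $N_{j+1}\mu=\Lambda_jB$. So it suffices to show that $d_Y(x,\lambda x')\leq10\theta$ for $Y\in\cY\setminus\cW_{j+1}$, $x,x'\in B$ and $\lambda\in\Lambda_j$. Take a shortest expression of $\lambda$. For $0\leq i\leq l$, the set
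\[
\Omega_i=\lambda_i\,\Pi_{\lambda_i^{-1}Y}\subset\cC(Y)
\]
has diameter at most $4\theta$, by \eqref{reset}. It contains $\pi_Y(\lambda_iB)$. It also contains $\pi_Y(\partial V_i)$ if $V_i$ overlaps $Y$, and $\pi_Y(\partial V_{i+1})$ if $V_{i+1}$ does.

No $V_i$ is equal to $Y$, since $V_i\in\cW_{j+1}$. If $V_i$ is disjoint from $Y$, then $\pi_Y(\lambda_iB)=\pi_Y(\lambda_{i-1}B)$, because $\lambda_i\lambda_{i-1}^{-1}\in R_{V_i}$. If $V_i$ overlaps $Y$, then $d_{V_i}(x,\lambda x')>2\theta$ by $(b_j)$, and (P3) gives
\[
d_Y(\partial V_i,x)\leq\theta\qquad\text{or}\qquad d_Y(\partial V_i,\lambda x')\leq\theta .
\]
Let $\alpha$ be the last index for which $V_\alpha$ overlaps $Y$ and the first inequality holds, with $\alpha=0$ if there is none. Let $\beta$ be the next index for which $V_\beta$ overlaps $Y$, with $\beta=l+1$ if there is none. Then $\pi_Y(x)$ lies in the $\theta$-neighbourhood of $\Omega_\alpha$, and $\pi_Y(\lambda x')$ lies in the $\theta$-neighbourhood of $\Omega_{\beta-1}$. Both $\Omega_\alpha$ and $\Omega_{\beta-1}$ contain $\pi_Y(\lambda_\alpha B)=\pi_Y(\lambda_{\beta-1}B)$. Hence $d_Y(x,\lambda x')\leq10\theta$.
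\end{proof}

\begin{proof}[Proof of Proposition \ref{rot}]
Suppose that $E$ meets $N_\cY$ and that $1\notin E$. By Lemma \ref{exhaust}, there is $j$ such that $E$ meets $N_{j+1}$ but not $N_j$. Among the elements $g=r_1\cdots r_l\,n$ of $E$, where $r_1\cdots r_l$ is an expression in $\Lambda_j$ and $n\in N_j$, choose one with $l$ minimal. Then $l\geq1$, and the expression is shortest. By $(b_j)$, we have $d_{X_1}(\mu,g\mu)\geq L-14\theta\geq L/2$. So $r_1^{-1}g\in E$, which contradicts the minimality of $l$.
\end{proof}

\subsection{Choice of the identifications}

In this subsection, $c$ is a halving curve with sides $Z$ and $Z'$, and $D>0$ is a constant. The centre of $K_Z$ is $\langle T_c\rangle$.

\begin{lem}\label{far}
Let $x,x'$ be vertices of $\cC(Z)$. There is $f\in K_Z$ such that every element of $K_Z$ which moves both $x$ and $fx'$ by at most $D$ lies in $\langle T_c\rangle$.
\end{lem}

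\begin{proof}
The group $K_Z/\langle T_c\rangle$ acts acylindrically on the hyperbolic graph $\cC(Z)$ \cite{MM1,Bow}, and it has no non-trivial finite normal subgroup. By \cite[Section 6]{DGO}, it contains a loxodromic element $h_1$ whose maximal virtually cyclic overgroup $E(h_1)$ is infinite cyclic. Let $h_2$ be a conjugate of $h_1$ by an element outside $E(h_1)$. Then $E(h_1)\cap E(h_2)=1$. So the attracting points of $h_1$ and $h_2$ are distinct, and no non-trivial element fixes both.

Suppose that, for infinitely many $n$, some $g_n\neq1$ moves both $h_1^nx$ and $h_2^nx'$ by at most $D$. The sequence
\[
\dots,\ h_1^2x,\ h_1x,\ x,\ x',\ h_2x',\ h_2^2x',\ \dots
\]
is a quasi-geodesic. By hyperbolicity, $g_n$ moves each of its terms between $h_1^nx$ and $h_2^nx'$ by an amount bounded independently of $n$. By acylindricity, the $g_n$ take finitely many values. One of these values then fixes both ends of the quasi-geodesic, a contradiction. So we can take for $f$ a lift of $h_1^{-n}h_2^n$, with $n$ large.
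\end{proof}

\begin{lem}\label{ident}
There are an identification $\eta$ for $c$ and a constant $L_c$ with the following property. If $R$ is admissible and $L$-large with $L\geq L_c$, then every $p\in P_c\setminus N$ satisfies $d_Z(\mu,p\mu)>D$ or $d_{Z'}(\mu,p\mu)>D$.
\end{lem}

\begin{proof}
Start with any identification $\eta_0$. Choose $x\in\pi_Z(\mu)$ and $x'\in\eta_0^{-1}(\pi_{Z'}(\mu))$. Let $f$ be given by Lemma \ref{far}, and set $y=fx'$ and $\eta=\eta_0\circ f^{-1}$. Thus $\eta(y)\in\pi_{Z'}(\mu)$. Consider the sets
\begin{align*}
E_1&=\{a\in K_Z\setminus N_Z\langle T_c\rangle\mid a\text{ moves $x$ by at most }D\},\\
E_2&=\{b\in K_Z\mid b\text{ moves $y$ by at most }D\},\\
E&=\{b^{-1}a\mid a\in E_1,\ b\in E_2\}.
\end{align*}
By the choice of $f$, we have $1\notin E$. We show that, for $L$ large, $E$ satisfies the hypothesis of Proposition \ref{rot} for the $3$-discs of $Z$.

Let $g=b^{-1}a\in E$, and let $Y\subset Z$ be a $3$-disc with $d_Y(\mu,g\mu)\geq L/2$. Take geodesics in $\cC(Z)$ from $y$ to $b^{-1}y$ and from $b^{-1}x$ to $gx$. Both have length at most $D$. If all their vertices cut $Y$, then
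\[
d_Y(\mu,g\mu)\leq d_Y(\mu,y)+d_Y(b^{-1}y,b^{-1}x)+d_Y(gx,g\mu)+2(D+1)\theta .
\]
By (P1), the right-hand side is bounded in terms of $\mu$, $x$, $y$ and $D$ only. Choose $L_c\geq30\theta$ larger than twice this bound. Then some vertex of one of the two geodesics does not cut $Y$, so it is fixed by every $r\in R_Y$.

If this vertex lies on the first geodesic, then $rb^{-1}$ moves $y$ by at most $D$, and $rg=(br^{-1})^{-1}a\in E$. If it lies on the second, then $r'=brb^{-1}\in N_Z$ fixes a vertex of a geodesic from $x$ to $ax$. So $r'a\in E_1$, and $rg=b^{-1}(r'a)\in E$. Proposition \ref{rot} now gives $E\cap N_Z=\emptyset$.

Let $p\in P_c$ satisfy $d_Z(\mu,p\mu)\leq D$ and $d_{Z'}(\mu,p\mu)\leq D$. Write $p=a\,\eta(b)$, with $a,b\in K_Z$ and $b^{-1}a\in N_Z$. Then $a$ moves $x$ by at most $D$, and $b\in E_2$. As $E\cap N_Z=\emptyset$, we must have $a\in N_Z\langle T_c\rangle$. Since $\delta_c(T_c)=1$, it follows that $p\in N_ZN_{Z'}\leq N$.
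\end{proof}

\subsection{Proof of Theorem \ref{free}}

By (P1), there is $D_0\geq\theta$ such that $d_Y(\mu,c)\leq D_0$ for every $c\in\cH$ and every disc $Y$ cut by $c$. For each $c\in\cH$, choose the identification given by Lemma \ref{ident} with $D=7D_0$. Also choose a non-trivial element $g_c$ in the image of $\delta_c$, for instance the image of a half twist. None of these choices involves $R$. By (P1), we can take $L>8D_0$ such that, for all $c\in\cH$, we have $L\geq L_c$ and $d_Y(\mu,g_c\mu)<L/2$ for every $3$-disc $Y$. Let $R$ be an $L$-large admissible subgroup, given by Lemma \ref{Rexists}.

Applying Proposition \ref{rot} to the set $\{g_c\}$ gives $g_c\notin N$. So the groups $P_cN/N$ are non-trivial. We show that the subgroup they generate in $\Mod(S)/N$ is their free product. Let $E$ be the set of products
\[
w=q_1\cdots q_l,\qquad l\geq1,\quad c_j\in\cH,\quad c_j\neq c_{j+1},\quad q_j\in P_{c_j}\setminus N .
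\]
We must prove that $E\cap N=\emptyset$. By Proposition \ref{rot}, this follows from the two claims below.

Fix $w\in E$ as above, and write $w_j=q_1\cdots q_j$. By Lemma \ref{ident}, the curve $w_{j-1}c_j=w_jc_j$ has a side $X_j$ such that
\begin{equation}\label{pivot}
d_{X_j}(w_{j-1}\mu,w_j\mu)>7D_0 .
\end{equation}
The halving curves $\partial X_j=w_jc_j$ and $\partial X_{j+1}=w_jc_{j+1}$ are distinct, so $X_j$ and $X_{j+1}$ overlap.

\medskip
\underline{Claim 1:} We have $d_{X_j}(\mu,w\mu)>2\theta$ for all $j$. In particular, $1\notin E$.

We show by induction that $d_{X_j}(\mu,w_{j-1}\mu)\leq2D_0$. This is clear for $j=1$. If it holds for some $j<l$, then \eqref{pivot} and the inequality $d_{X_j}(w_j\mu,\partial X_{j+1})\leq D_0$ give $d_{X_j}(\mu,\partial X_{j+1})>4D_0$. By (P3), we get $d_{X_{j+1}}(\mu,\partial X_j)\leq\theta$. Hence $d_{X_{j+1}}(\mu,w_j\mu)\leq\theta+D_0\leq2D_0$.

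The same argument, starting from $j=l$, gives $d_{X_j}(w_j\mu,w\mu)\leq2D_0$. Together with \eqref{pivot}, these bounds give $d_{X_j}(\mu,w\mu)>3D_0$, which proves the claim.

\medskip
\underline{Claim 2:} If $Y$ is a $3$-disc with $d_Y(\mu,w\mu)\geq L/2$, then $R_Yw\subset E$.

Suppose first that $Y$ overlaps every $X_j$. In the sequence $\mu,\partial X_1,\dots,\partial X_l,w\mu$, two consecutive terms are at $d_Y$-distance at most $2D_0$. By Claim 1 and (P3), each term is at $d_Y$-distance at most $\theta$ from $\mu$ or from $w\mu$. Hence $d_Y(\mu,w\mu)\leq2D_0+2\theta<L/2$, contrary to the assumption.

Therefore, $Y$ lies in a side of $w_{j-1}c_j$ for some $j$. For $r\in R_Y$, the element $r'=w_{j-1}^{-1}rw_{j-1}$ then belongs to $P_{c_j}\cap N$, and
\[
rw=q_1\cdots q_{j-1}\,(r'q_j)\,q_{j+1}\cdots q_l\in E .
\]
This proves Claim 2 and completes the proof of Theorem \ref{free}. \qed

\begin{thebibliography}{HNRSV26}

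\bibitem[Beh06]{Beh} J. Behrstock, \textit{Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. 10 (2006).

\bibitem[BDD+20]{BDD} M. Bestvina, R. Dickmann, G. Domat, S. Kwak, P. Patel and E. Stark, \textit{Free products from spinning and rotating families}, arXiv:2010.10735.

\bibitem[Bow08]{Bow} B. H. Bowditch, \textit{Tight geodesics in the curve complex}, Invent. Math. 171 (2008).

\bibitem[Bri25]{Bridson} M. R. Bridson, \textit{Chasing finite shadows of infinite groups through geometry}, arXiv:2504.11684.

\bibitem[BG04]{BG} M. R. Bridson and F. J. Grunewald, \textit{Grothendieck's problems concerning profinite completions and representations of groups}, Ann. of Math. 160 (2004).

\bibitem[Bri71]{Brieskorn} E. Brieskorn, \textit{Die Fundamentalgruppe des Raumes der regul\"aren Orbits einer endlichen komplexen Spiegelungsgruppe}, Invent. Math. 12 (1971).

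\bibitem[CLM12]{CLM} M. Clay, C. J. Leininger and J. Mangahas, \textit{The geometry of right-angled Artin subgroups of mapping class groups}, Groups Geom. Dyn. 6 (2012).

\bibitem[CMM21]{CMM} M. Clay, J. Mangahas and D. Margalit, \textit{Right-angled Artin groups as normal subgroups of mapping class groups}, Compos. Math. 157 (2021).

\bibitem[CW02]{CW} A. M. Cohen and D. B. Wales, \textit{Linearity of Artin groups of finite type}, Israel J. Math. 131 (2002).

\bibitem[CP05]{CP} J. Crisp and L. Paris, \textit{Artin groups of type $B$ and $D$}, Adv. Geom. 5 (2005).

\bibitem[Dah18]{Dah} F. Dahmani, \textit{The normal closure of big Dehn twists and plate spinning with rotating families}, Geom. Topol. 22 (2018).

\bibitem[DGO17]{DGO} F. Dahmani, V. Guirardel and D. Osin, \textit{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. 245 (2017).

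\bibitem[DHS21]{DHS} F. Dahmani, M. Hagen and A. Sisto, \textit{Dehn filling Dehn twists}, Proc. Roy. Soc. Edinburgh Sect. A 151 (2021).

\bibitem[Dig03]{Dig} F. Digne, \textit{On the linearity of Artin braid groups}, J. Algebra 268 (2003).

\bibitem[DFPR82]{DFPR} J. D. Dixon, E. W. Formanek, J. C. Poland and L. Ribes, \textit{Profinite completions and isomorphic finite quotients}, J. Pure Appl. Algebra 23 (1982).

\bibitem[FM12]{FM} B. Farb and D. Margalit, \textit{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[GHP26]{GHP} F. Gavazzi, I. Haladjian and L. Paris, \textit{Smallest quotients and profinite rigidity of irreducible spherical type Artin groups}, arXiv:2609.25940.

\bibitem[Gro70]{Gro} A. Grothendieck, \textit{Repr\'esentations lin\'eaires et compactification profinie des groupes discrets}, Manuscripta Math. 2 (1970).

\bibitem[Gru78]{Gru} F. J. Grunewald, \textit{On some groups which cannot be finitely presented}, J. London Math. Soc. 17 (1978).

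\bibitem[Hig51]{Hig} G. Higman, \textit{A finitely generated infinite simple group}, J. London Math. Soc. 26 (1951).

\bibitem[HNRSV26]{HNRSV} S. Hughes, T. Ng, K. Ragosta, N. Scherich and Y. Verberne, \textit{Spherical and affine Artin groups, finite quotients, and the isomorphism problem}, arXiv:2609.27171.

\bibitem[Kob12]{Kob} T. Koberda, \textit{Right-angled Artin groups and a generalized isomorphism problem for finitely generated subgroups of mapping class groups}, Geom. Funct. Anal. 22 (2012).

\bibitem[LS77]{LS} R. C. Lyndon and P. E. Schupp, \textit{Combinatorial group theory}, Springer, 1977.

\bibitem[MM99]{MM1} H. A. Masur and Y. N. Minsky, \textit{Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. 138 (1999).

\bibitem[MM00]{MM2} H. A. Masur and Y. N. Minsky, \textit{Geometry of the complex of curves II: Hierarchical structure}, Geom. Funct. Anal. 10 (2000).

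\bibitem[Nor83]{Nor} M. V. Nori, \textit{Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. 16 (1983).

\bibitem[Nyb26]{Nyb} C.-F. Nyberg-Brodda, \textit{Braid groups are not profinitely rigid}, arXiv:2607.20859.

\bibitem[PT86]{PT} V. P. Platonov and O. I. Tavgen', \textit{On the Grothendieck problem of profinite completions of groups}, Dokl. Akad. Nauk SSSR 288 (1986).

\bibitem[Ser97]{Ser} J.-P. Serre, \textit{Galois cohomology}, Springer, 1997.

\end{thebibliography}

\end{document}
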